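# Hodge numbers of even weight with few middle classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which symmetric sequences $(h^{p,q})_{p+q=2m}$ are the Hodge numbers in degree $2m$ of a smooth complex projective variety. Schreieder realized all sequences for which $h^{m,m}$ exceeds a quadratic bound in $m$, and left open whether this bound is optimal for $m\ge2$. We lower it for every $m\ge2$ and replace it by a linear bound. In weight four we solve the problem completely: the only condition is $h^{2,2}\ge1$. In weights up to sixteen, $h^{m,m}\ge6$ suffices.

## 1. Introduction

The construction problem for Hodge numbers was surveyed by Simpson [11]. A *sequence of weight $k$* is a family $(h^{p,q})_{p+q=k}$ of non-negative integers with $h^{p,q}=h^{q,p}$. A smooth complex projective variety $X$ *realizes* it if these are the Hodge numbers of $H^k(X)$. For $k=2m$, a nonzero sequence can be realized only if $h^{m,m}\ge1$.

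Schreieder [8, Theorem 1] realized, in each dimension $\ge k+1$, all sequences of odd weight and all sequences of weight $2m$ with
$$h^{m,m}\ \ge\ s(m):=m\left\lfloor\tfrac{m+3}{2}\right\rfloor+\left\lfloor\tfrac m2\right\rfloor^2 .$$
He also showed that $h^{1,1}\ge1$ suffices in weight two [8, Theorem 15], and left open whether $s(m)$ is optimal for $m\ge2$ [8, §1.1]. Arapura [1] realized all sequences by Hodge substructures of cohomology groups. Paulsen and Schreieder [7] realized all Hodge diamonds modulo an integer. Neither result controls $h^{m,m}$ of the variety itself.

Our main result is the following.

**Theorem 1.1.** *A sequence of weight $2m$ is realized by a smooth projective variety of dimension $2m+1$ in each of the following cases:*

1. *$m=2$ and $h^{2,2}\ge1$;*
2. *$3\le m\le8$ and $h^{m,m}\ge6$;*
3. *$m\ge9$ and $h^{m,m}\ge m\cdot\min\{\lfloor m/3\rfloor+4,\ 60\}$.*

Table 1. Sufficient lower bounds for $h^{m,m}$

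| $m$ | 2 | 3 | 4 | 8 | 9 | 20 | 200 |
|---|---|---|---|---|---|---|---|
| $s(m)$ | 5 | 10 | 16 | 56 | 70 | 320 | 30200 |
| Theorem 1.1 | 1 | 6 | 6 | 6 | 63 | 200 | 12000 |

The bound in (1) is optimal. We do not determine the optimal bound for $m\ge3$. Also, (2) and the linear bound in (3) are asserted only in dimension $2m+1$, whereas [8] treats all larger dimensions too.

Parts (1) and (2) follow from two sharper statements.

**Proposition 1.2.** *Let $n\ge5$. Every sequence of weight four with $h^{2,2}\ge1$ is realized by a smooth projective $n$-fold with $b_1=b_3=0$ and $b_2=1$.*

**Proposition 1.3.** *Let $m\ge2$. A sequence of weight $2m$ is realized in dimension $2m+1$ if $h^{m,m}\ge6$ and $h^{2m-q,q}=0$ for $2\le q<\lfloor m/3\rfloor$.*

As in [8], we first construct finite group actions with the desired invariant cohomology, and then pass to smooth varieties by the Godeaux–Serre method [9]. We use two devices to avoid extra classes of type $(m,m)$. The first is a join, which combines several varieties while keeping only one of their ample classes. The second is a surface with infinitely many pencils, which supplies an independent character for each required pair of Hodge classes.

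Section 2 treats joins. Section 3 treats characters of Galois covers and constructs the surface. The main results are proved in Section 4, and consequences are collected in Section 5.

## 2. Group actions and joins

In this section we fix conventions and prove the form of the Godeaux–Serre construction that we need.

### 2.1. Conventions

Cohomology has complex coefficients and carries its (mixed) Hodge structure. A Hodge structure is *Tate* if it has only types $(i,i)$. A *projective manifold* is smooth and of pure dimension, but possibly disconnected. Group actions need not be faithful. For a character $\chi$ of a finite group $\Gamma$ acting on $Y$, put
$$H^i(Y)_\chi=\{v\in H^i(Y):\gamma^*v=\chi(\gamma)v\text{ for all }\gamma\in\Gamma\}.$$

If $Z\subset Y$ is an invariant submanifold of codimension $c$, then equivariantly
$$H^i(\mathrm{Bl}_ZY)=H^i(Y)\oplus\bigoplus_{t=1}^{c-1}H^{i-2t}(Z)(-t).\tag{2.1}$$
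Blowing up a point of a $(2m+1)$-fold therefore raises $h^{m,m}$ by one and fixes the other Hodge numbers of weight $2m$. So for Theorem 1.1 and Proposition 1.3 it suffices to realize the numbers with $p\ne q$ while keeping $h^{m,m}$ at most the stated bound.

We use the following case of a result of Schreieder, who takes powers of hyperelliptic curves.

**Lemma 2.1** ([8, Lemma 8]). *For $d\ge1$ and $g\ge0$ there is a smooth projective $d$-fold $T_{d,g}$ with a finite group action whose invariant cohomology consists of one line of type $(i,i)$ for each $0\le i\le d$, and $g$-dimensional spaces of types $(d,0)$ and $(0,d)$.*

### 2.2. Joins

**Proposition 2.2.** *Let $n\ge2$. Let a finite group $G$ act on projective manifolds $Y_1,\dots,Y_s$ of dimensions at least $n$, with $(\prod Y_i)/G$ connected. Let $l_i$ be the class of an invariant ample divisor on $Y_i$, and put*
$$P(Y_i)=H^*(Y_i)/l_iH^*(Y_i),\qquad P=P(Y_1)\otimes\dots\otimes P(Y_s).$$
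*Then there is a smooth projective $n$-fold $X$ such that, for $j<n$, the group $H^j(X)$ has the Hodge numbers of*
$$\bigoplus_{t\ge0}(P^{j-2t})^G(-t).$$
*For $s=1$ these are the Hodge numbers of $H^j(Y_1)^G$.*

*Proof.* Embed $Y_i\subset\mathbb P(V_i)$ equivariantly by a multiple of $l_i$. Let $C_i\subset V_i$ be the affine cone, and put $M=\prod(C_i\setminus0)$ and $Z=M/\mathbb C^*$ for the diagonal action. By hard Lefschetz and the Gysin sequence, $H^j(C_i\setminus0)=P(Y_i)^j$ for $j\le n$. Hence $H^j(M)=P^j$ for $j\le n$.

These classes come from $\prod Y_i$, and therefore from $Z$. So the Gysin sequence of $M\to Z$ breaks into equivariant exact sequences of mixed Hodge structures
$$0\to H^{j-2}(Z)(-1)\to H^j(Z)\to P^j\to0\qquad(j\le n).\tag{2.2}$$

Let $V$ be the sum of $n+1$ copies of the regular representation of $G$. Let $V^\circ$ be the complement of $0$ and of all eigenspaces of all elements $g\ne1$. Then $V\setminus V^\circ$ has codimension at least $n+1$, and $\mathbb C^*\times G$ acts freely on $M\times V^\circ$.

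The quotient $U=(M\times V^\circ)/(\mathbb C^*\times G)$ is smooth and connected. Since $(M\times V)/\mathbb C^*$ is a vector bundle over $Z$, we have $H^j(U)=H^j(Z)^G$ for $j\le n$. Moreover, $U$ is open in the projective variety
$$Q=\big((C_1\times\dots\times C_s\times V)\setminus0\big)/(\mathbb C^*\times G).$$
Its complement has codimension at least $n+1$, because $\dim C_i\ge n+1$.

A general $n$-dimensional linear section $X$ of $Q$ thus lies in $U$ and is smooth. By the Lefschetz theorem for smooth quasi-projective varieties [3, Part II, §1.2], a general $n$-dimensional linear section of $U$ has the same cohomology as $U$ in degrees $j<n$. Now apply (2.2). The last assertion follows from hard Lefschetz. ∎

## 3. Galois covers and characters

In this section we reduce the higher weight case to constructing covers with suitable characters. The guiding principle, familiar from [2] and [4], is that a character has cohomology only in the middle degree when its ramification is ample.

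### 3.1. A vanishing lemma

Let $\Gamma$ act on a projective manifold $Y$, and suppose that $B=Y/\Gamma$ is smooth and connected of dimension $d$. For a character $\chi$, let $R_\chi\subset B$ be the image of the set of points whose stabilizer is not contained in $\ker\chi$.

**Lemma 3.1.** *If $R_\chi$ contains the support of an ample divisor, then $H^i(Y)_\chi=0$ for $i\ne d$. If $B=\mathbb P^d$, this applies whenever $R_\chi\ne\emptyset$; if instead $R_\chi=\emptyset$, then $H^*(Y)_\chi\cong H^*(\mathbb P^d)$ as a graded space.*

*Proof.* The $\chi$-part of the direct image of $\mathbb C_Y$ is the extension by zero of a rank one local system $\mathcal L$ on $B\setminus R_\chi$. If $R_\chi=B$, there is nothing to prove.

Otherwise, by the Chevalley–Shephard–Todd theorem, each stabilizer acts on the tangent space as a group generated by reflections. So $R_\chi$ is a divisor or is empty. If it contains an ample divisor, its complement is affine, and $H^i_c(B\setminus R_\chi,\mathcal L)=0$ for $i<d$ by Artin vanishing. The same holds for $\chi^{-1}$, and Poincaré duality gives the vanishing for $i>d$.

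The last case follows because $\mathbb P^d$ is simply connected. ∎

### 3.2. Two covers of projective space

Let $E=\mathbb C/\mathbb Z[\mu_6]$, and let $u:E\to E/\mu_6=\mathbb P^1$ be the quotient map.

**(E)** The group $\mu_6\wr S_d$ acts on $E^d$ with quotient $\mathrm{Sym}^d\mathbb P^1=\mathbb P^d$. Let $\delta$ be its character on $H^{d,0}(E^d)$. Restricting to $\mu_6^d$ shows that $H^*(E^d)_\delta=H^{d,0}(E^d)$. The character $\delta$ is faithful on the first factor $\mu_6$. This factor fixes a divisor lying over a hyperplane.

**(F)** The group $\mu_6^{b+2}$ acts on the Fermat sextic $F_b=\{z_0^6+\dots+z_{b+1}^6=0\}$ with quotient $\mathbb P^b$. Let $b\ge1$, and let $r$ be an integer with
$$(b-4)/6\le r\le5b/6.\tag{3.1}$$
We can then choose $\alpha_0,\dots,\alpha_{b+1}\in\{1,\dots,5\}$ with $\alpha_1=1$ and $\sum\alpha_i=6(r+1)$. For the character $\prod\zeta_i^{\alpha_i}$, the eigenspace in $H^*(F_b)$ is a line of type $(b-r,r)$; see [10, §1].

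We also use Kleiman's theorem [5]. Given morphisms from two smooth varieties to $\mathbb P^d$, the fibre product of the first with a general $\mathrm{PGL}_{d+1}$-translate of the second is smooth.

### 3.3. A surface with many pencils

Fix $s\ge0$. For general $g_1,\dots,g_s\in\mathrm{PGL}_2$ put
$$\Phi=\{(x,y,w_1,\dots,w_s)\in E^{s+2}:\ u(x+ay)=g_au(w_a)\text{ for }1\le a\le s\}.$$
This is a smooth surface by Kleiman's theorem. The group $\mu_6\times\mu_6^s$ acts on it, the first factor diagonally on $(x,y)$ and the second on $(w_a)$.

For $t\in(\mathbb Z/6)^s$, let $H^i(\Phi)_t$ be the subspace on which the first factor acts trivially and $\mu_6^s$ acts by $\prod\zeta_a^{t_a}$. Let $\mathbf e_a$ be the $a$-th standard vector.

**Lemma 3.2.**

1. *$H^*(\Phi)_0$ is Tate, with Betti numbers $1,0,4,0,1$.*
2. *If $t\ne0$, then $H^0(\Phi)_t=H^4(\Phi)_t=0$.*
3. *$H^1(\Phi)_t=H^3(\Phi)_t=0$ unless $t=\pm\mathbf e_a$ for some $a$. The spaces $H^1(\Phi)_{\mathbf e_a}$ and $H^1(\Phi)_{-\mathbf e_a}$ are lines of types $(1,0)$ and $(0,1)$.*

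*Proof.* We have $\Phi/\mu_6^s=E^2$. Thus $H^*(\Phi)_0=H^*(E^2)^{\mu_6}$, which gives (1).

Suppose that $t_a$ and $t_{a'}$ are nonzero, with $a\ne a'$. Then $R_t\subset E^2$ contains a fibre of each of the maps $x+ay$ and $x+a'y$. The sum of these two fibres is ample, so only $H^2(\Phi)_t$ can be nonzero by Lemma 3.1.

Suppose that only $t_a$ is nonzero. In the coordinates $y$ and $x'=x+ay$, the quotient of $\Phi$ by the other factors of $\mu_6^s$ is $E\times C$, where $C=\{u(x')=g_au(w_a)\}$. By Lemma 3.1, the $t_a$-part of $H^*(C)$ lies in degree one. The quotient of $C$ by the action on $x'$ is the curve $E$ with coordinate $w_a$. Hence
$$H^1(\Phi)_t=H^1(E)_{t_a},\qquad H^3(\Phi)_t=H^1(E)_{t_a}(-1),\qquad H^0(\Phi)_t=H^4(\Phi)_t=0.$$
The characters of $\mu_6$ on $H^1(E)$ are $\zeta$ and $\zeta^{-1}$, which finishes the proof. ∎

### 3.4. Linking characters

Fix $k=2m\ge4$. Let $\Gamma$ act on a projective manifold $Y$ of dimension at least $k-1$, with connected quotient. Let $\chi_1,\dots,\chi_s:\Gamma\to\mu_6$ be characters, and put $\chi^t=\prod\chi_a^{t_a}$. We call these data *admissible* if the following hold.

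- **(A1)** $H^*(Y)^\Gamma$ is Tate. We write $\tau_i=\dim H^{2i}(Y)^\Gamma$.
- **(A2)** $H^i(Y)_{\chi^t}=0$ for all $t\ne0$ and all even $i<k$.
- **(A3)** $H^i(Y)_{\chi_a}=0$ for $i<k-1$, and $H^{k-1}(Y)_{\chi_a}$ is a line, of type $(k-1-\rho_a,\rho_a)$ say.

**Proposition 3.3.** *Given admissible data, choose $q_a\in\{\rho_a,\rho_a+1\}$ for each $a$. Then a finite group $G$ acts on $T=Y\times\Phi$, with connected quotient, as follows.*

*For $i<m$, the space $H^{2i}(T)^G$ is Tate of dimension $\tau_i+4\tau_{i-1}+\tau_{i-2}$. The space $H^k(T)^G$ is the sum of a Tate structure of dimension $\tau_m+4\tau_{m-1}+\tau_{m-2}$ and, for each $a$, two lines of types $(k-q_a,q_a)$ and $(q_a,k-q_a)$.*

*Proof.* Put $\varepsilon_a=1$ if $q_a=\rho_a$, and $\varepsilon_a=-1$ otherwise. Let $G=\Gamma\times\mu_6$. The group $\Gamma$ acts on $Y$ as given, and on $\Phi$ through $(\chi_a^{-\varepsilon_a})_a:\Gamma\to\mu_6^s$. The factor $\mu_6$ acts on $(x,y)$. Then
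$$H^*(T)^G=\bigoplus_tH^*(Y)_{\chi^t}\otimes H^*(\Phi)_{(\varepsilon_at_a)_a}.$$
The summand $t=0$ gives the Tate parts, by Lemma 3.2(1). It is the only summand in degree zero, so $T/G$ is connected.

Let $t\ne0$, and consider an even total degree at most $k$. Terms involving $H^0(\Phi)$ or $H^4(\Phi)$ vanish by Lemma 3.2(2). Terms involving $H^2(\Phi)$ vanish by (A2). Terms involving $H^1(\Phi)$ or $H^3(\Phi)$ require $t=\pm\mathbf e_a$. By (A3), only the line $H^{k-1}(Y)_{\chi_a}\otimes H^1(\Phi)_{\varepsilon_a\mathbf e_a}$ and its conjugate remain. This line has type $(k-q_a,q_a)$. ∎

## 4. Proofs of the main results

In this section we treat weight four first, and then construct admissible data for the higher weights.

### 4.1. Proof of Proposition 1.2

Let $\mathbb F$ be a finite field of characteristic three with $|\mathbb F|\ge n$, and let $\psi:\mathbb F\to\mu_3$ be a nontrivial additive character. The subspace
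$$L=\{(x,y,x+y,x-y):x,y\in\mathbb F\}\subset\mathbb F^4$$
equals its orthogonal complement. Any two coordinates map it isomorphically onto $\mathbb F^2$.

Let $W=\mathbb C^{\mathbb F}$, with basis $(e_x)$, and put
$$v=\sum_{c\in L}e_{c_1}\otimes e_{c_2}\otimes e_{c_3}\otimes e_{c_4}\in W^{\otimes4}.$$
For $\mathbb F=\mathbb F_3$ this is the well-known perfect tensor of the tetracode, whose symmetries are studied in [12]. The invariance of such tensors under quadratic phases is standard in the theory of self-dual codes [6].

Let $G$ be the stabilizer of $v$ in the monomial group $(\mu_6\wr S_{\mathbb F})^4$. It contains the elements that act on the $i$-th factor as follows:

- (a) $e_x\mapsto e_{x+c_i}$, for $c\in L$;
- (b) $e_x\mapsto\psi(c_ix)e_x$, for $c\in L$;
- (c) $e_x\mapsto\psi(\lambda x^2)e_x$, for $\lambda\in\mathbb F$;
- (d) $e_x\mapsto e_{\lambda x}$, for $\lambda\in\mathbb F^\times$;
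- (e) by scalars $\zeta_i\in\mu_6$ with $\zeta_1\zeta_2\zeta_3\zeta_4=1$.

Write $W_i$ for $W$ with $G$ acting through the $i$-th factor.

**Lemma 4.1.** *The representations $W_i$, $\Lambda^2W_i$ and $W_i\otimes W_j$ $(i\ne j)$ are irreducible. Moreover, $(W_1\otimes W_2\otimes W_3\otimes W_4)^G=\mathbb Cv$.*

*Proof.* A monomial representation is irreducible if the diagonal elements act on the basis lines by distinct characters and the group permutes these lines transitively. For $W_i$ and $W_i\otimes W_j$, use (b) and (a).

On the line spanned by $e_x\wedge e_y$, the characters of (b) and (c) determine $x+y$ and $x^2+y^2$, hence the set $\{x,y\}$. The elements (a) and (d) act doubly transitively on $\mathbb F$. So $\Lambda^2W_i$ is irreducible.

Finally, a tensor invariant under (b) is supported on $L^\perp=L$. Its coefficients are constant if it is also invariant under (a). ∎

The monomial group and its complex conjugate both act on $E^{\mathbb F}$. Given $p\in\{3,4\}$, we can therefore let $G$ act on four copies $Y_1,\dots,Y_4$ of $E^{\mathbb F}$ so that
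$$H^{1,0}(Y_i)\cong W_i\quad(i\le p),\qquad H^{1,0}(Y_i)\cong\overline W_i\quad(i>p).$$
Let $l_i$ be the class of the product polarization, which is given by an invariant divisor. Define $P$ as in Proposition 2.2.

**Lemma 4.2.** *The algebra $P^G$ vanishes in degrees $1,2,3$. In degree four it consists of two lines, of types $(p,4-p)$ and $(4-p,p)$.*

*Proof.* The cohomology of $\prod Y_i$ is the sum of the representations
$$\bigotimes_{i=1}^4\Lambda^{a_i}W_i\otimes\Lambda^{b_i}\overline W_i.$$
Suppose that such a summand has degree at most four and contains a nonzero invariant. By (e), the four differences $a_i-b_i$ are congruent modulo six. Since $\sum|a_i-b_i|\le4$, they are all $0$, all $1$, or all $-1$.

In the first case the summand is $\mathrm{End}(\bigotimes\Lambda^{a_i}W_i)$ with $\sum a_i\le2$. By Lemma 4.1 its invariants form a line, spanned by $\prod l_i^{a_i}$. This class vanishes in $P$ unless its degree is zero.

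In the other two cases Lemma 4.1 gives the lines $\mathbb Cv$ and $\mathbb C\bar v$. They have the stated types. They survive in $P$, since they have degree one in each factor. ∎

There is a third building block. For a Grassmannian $\mathrm{Gr}(2,N)$ of dimension at least $n$, with the trivial group, $P$ vanishes in degrees $1,2,3$ and is a line of type $(2,2)$ in degree four.

Take $h^{4,0}$ copies of the quadruple with $p=4$, then $h^{3,1}$ copies with $p=3$, and $h^{2,2}-1$ Grassmannians. If this list is empty, take $X=\mathbb P^n$. Otherwise apply Proposition 2.2 to all these varieties and the product of their groups.

The resulting algebra $P^G$ is the tensor product of the algebras of the blocks. It vanishes in degrees $1,2,3$, and its degree four part is the direct sum of theirs. Hence $X$ has the required Betti and Hodge numbers. ∎

### 4.2. Proof of Proposition 1.3

Put $k=2m$. List the integers $q<m$ as $q_1,\dots,q_s$, repeating each $h^{k-q,q}$ times.

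If $q_a\in\{0,1\}$, take the cover (E) of $\mathbb P^{k-1}$ with $\chi_a=\delta$, so that $\rho_a=0$. Otherwise $\lfloor m/3\rfloor\le q_a<m$, and (3.1) holds for $b=k-1$ and $r=q_a$. In this case take the cover (F) with the corresponding character $\chi_a$, so that $\rho_a=q_a$.

Let $Y$ be the fibre product over $\mathbb P^{k-1}$ of general translates of these covers, and let $\Gamma$ be the product of their groups. Then $Y$ is smooth and $Y/\Gamma=\mathbb P^{k-1}$.

If $t_a\ne0$, then $\chi^t$ is nontrivial on a reflection of the $a$-th cover. So $R_{\chi^t}\ne\emptyset$, and (A2) follows from Lemma 3.1. Dividing by all factors of $\Gamma$ except the $a$-th gives (A3).

The data are therefore admissible, with $\tau_i=1$ for $0\le i\le k-1$. Proposition 3.3 gives a $(k+1)$-fold $T$ whose invariant cohomology in degree $k$ has the required numbers for $p\ne q$, and has $h^{m,m}=6$. Apply Proposition 2.2 to $T$ and blow up points. ∎

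### 4.3. Adding the remaining types

The next step combines §4.2 with Schreieder's blow-up construction [8, Proposition 12].

**Proposition 4.3.** *Let $m\ge9$. Every sequence of weight $k=2m$ with $h^{m,m}\ge m(\lfloor m/3\rfloor+4)$ is realized in each dimension $n\ge k+1$.*

*Proof.* Let $(T,G)$ be as in §4.2, realizing the types $(k-q,q)$ with $q\le1$ or $\lfloor m/3\rfloor\le q<m$. Fix a $G$-orbit $O\subset T$.

For $2\le q<\lfloor m/3\rfloor$ put $T_q=T_{k-2q,\,h^{k-q,q}}$, and let $G'$ be the product of the groups given by Lemma 2.1. Embed the $T_q$ disjointly and $G'$-equivariantly in a projective space $\mathbb P$ of dimension at least $n$. Blow up $T\times\mathbb P$ along the submanifolds $O\times T_q$, each of codimension at least $k+1$. We compute the $(G\times G')$-invariants in degree $k$ using (2.1).

The product $T\times\mathbb P$ contributes the types supplied by $T$, together with $1+5+6(m-1)=6m$ Tate classes. The centre $O\times T_q$ contributes $h^{k-q,q}$ classes of each of the types $(k-q,q)$ and $(q,k-q)$, together with $m$ Tate classes. The Tate classes number $m(\lfloor m/3\rfloor+4)$ in total. Apply Proposition 2.2 and blow up points. ∎

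### 4.4. The linear bound

By (3.1), one Fermat factor of dimension $b$ covers a range of types whose endpoints have ratio about five. We will use a geometric progression of dimensions $b$, placed over disjoint linear subspaces so that their Tate classes add.

**Proposition 4.4.** *Let $k=2m$ and $J\ge2$. Let $b_1,\dots,b_J$ be odd positive integers with $\sum(b_j+3)\le k+1$. For $1\le a\le s$, choose an index $j(a)$ and an integer $r_a$ satisfying (3.1) for $b=b_{j(a)}$. Then there are admissible data with*
$$\rho_a=r_a+1,\qquad\tau_i\le1+\sum_j(3b_j+5)\ \text{ for all }i.$$

*Proof.* **Step 1: the base.** Choose disjoint subsets $I_j\subset\{0,\dots,k\}$ with $|I_j|=b_j+3$, and an element $i_j\in I_j$. Let $\Lambda_j\subset\mathbb P^k$ be the coordinate subspace on which $X_i=0$ for $i\notin I_j$. Put $d_j=k-b_j-3$. Then $\dim\Lambda_j=b_j+2$ is odd, and $d_j$ is even and positive.

Let $B$ be the blow-up of $\mathbb P^k$ along the disjoint subspaces $\Lambda_j$. Projection from $\Lambda_j$ gives a morphism $p_j:B\to\mathbb P^{d_j}$, and the exceptional divisor over $\Lambda_j$ is $D_j=\Lambda_j\times\mathbb P^{d_j}$. Choose a general linear subspace $\Lambda_j'\subset\Lambda_j$ of codimension two, and put
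$$Z_j=\Lambda_j'\times\mathbb P^{d_j}\subset D_j.$$
The $Z_j$ are disjoint and have codimension three in $B$.

**Step 2: the cover.** The substitution $X_i=x_i^6$ defines a cover $\hat B\to B$ with group $\mu_6^{k+1}$, where $\hat B$ is another copy of $B$. Hats will denote reduced preimages in $\hat B$, or in the covering copy of $\mathbb P^k$. The preimage $\hat Z_j$ is smooth, since $\Lambda'_j$ is general.

For each $a$, with $j=j(a)$, perform two operations on $\hat B$:

- adjoin sixth roots $z_{a,1},\dots,z_{a,b_j+1}$ of general linear forms $\ell_{a,1},\dots,\ell_{a,b_j+1}$ in $x_0^6,\dots,x_k^6$;
- take the fibre product, over $\hat B\to B\xrightarrow{p_j}\mathbb P^{d_j}$, with a general translate of the cover (E).

The result $Y'$ carries an action of
$$\Gamma=\mu_6^{k+1}\times\prod_a\Gamma_a,\qquad\Gamma_a=\mu_6^{b_{j(a)}+1}\times(\mu_6\wr S_{d_{j(a)}}),$$
and $Y'/\Gamma=B$. By the theorems of Bertini and Kleiman, $Y'$ is smooth, and so are the preimages $\tilde Z_j\subset Y'$ of the $\hat Z_j$. The same holds for the finitely many analogous covers and preimages in Step 3.

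Let $Y$ be the blow-up of $Y'$ along all $\tilde Z_j$. Choose $(\alpha_0,\dots,\alpha_{b_j+1})$ as in (F) for $r=r_a$. Define $\chi_a$ as the product of

- the character $\zeta^{\alpha_0}$ of the factor $\mu_6$ scaling $x_{i_j}$;
- the characters $\zeta^{\alpha_i}$ of the factors scaling the $z_{a,i}$;
- the character $\delta$ of the wreath product in $\Gamma_a$.

By (2.1),
$$H^*(Y)^\Gamma=H^*(B)\oplus\bigoplus_j\big(H^{*-2}(Z_j)(-1)\oplus H^{*-4}(Z_j)(-2)\big).$$
This is Tate. In each degree, blowing up $\Lambda_j$ contributes at most $b_j+3$ to the dimension, and $Z_j$ contributes at most $2(b_j+1)$. This proves (A1) and the bound on $\tau_i$.

**Step 3: the cohomology of $Y'$.** Let $\chi=\chi^t$ with $t\ne0$, and put $\mathcal J=\{j(a):t_a\ne0\}$. Repeat the construction of $Y'$, blowing up only the $\Lambda_j$ with $j\in\mathcal J$ and using only the indices $a$ with $t_a\ne0$. This gives a smooth cover $Y_t\to B_{\mathcal J}$.

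Blow-ups commute with flat base change. So the quotient $Y'/\prod_{t_a=0}\Gamma_a$ is the blow-up of $Y_t$ along the preimages $L_j$ of $\hat\Lambda_j$, for $j\notin\mathcal J$. Thus $H^*(Y')_\chi$ is the sum of $H^*(Y_t)_\chi$ and of even shifts of the spaces $H^*(L_j)_\chi$.

Let $H$ be the hyperplane class of $\mathbb P^k$. If $t_a\ne0$, then $R_\chi\subset B_{\mathcal J}$ contains the divisor $\ell_{a,1}=0$ of class $H$, because $\alpha_1=1$. By (E), it also contains a divisor of class $H-D_{j(a)}$. The class $NH+\sum_{j\in\mathcal J}(H-D_j)$ is ample for large $N$. So $H^*(Y_t)_\chi$ lies in degree $k$, by Lemma 3.1.

The quotient of $L_j$ by the group is $\Lambda_j$, which meets $\ell_{a,1}=0$. Hence $H^*(L_j)_\chi$ lies in the odd degree $b_j+2$.

If $\chi=\chi_a$, then even $H^*(L_j)_\chi=0$. Indeed, the factor $\mu_6$ scaling $x_{i_{j(a)}}$ acts trivially on $L_j$ for $j\ne j(a)$, while $\chi_a$ is nontrivial on it.

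**Step 4: the cohomology of the centres.** On $D_j$, the forms $\ell_{a,i}$ and the maps $p_{j'}$ with $j'\ne j$ depend only on the factor $\Lambda_j$. The map $p_j$ is the projection to the other factor. Therefore
$$\tilde Z_j=M_j\times N_j,\qquad\Gamma=\Gamma'\times\Gamma'',\qquad M_j/\Gamma'=\Lambda_j',\qquad N_j/\Gamma''=\mathbb P^{d_j}.$$
Here $\Gamma''$ consists of the factors scaling $x_i$ for $i\notin I_j$ and the wreath products with $j(a)=j$. The group $\Gamma'$ consists of the remaining factors.

For $t\ne0$, write $\chi^t=\chi'\chi''$ accordingly. The locus $R_{\chi'}$ contains a hyperplane $\ell_{a,1}=0$, so $H^*(M_j)_{\chi'}$ lies in the odd degree $b_j$. Since $d_j$ is even, Lemma 3.1 shows that $H^*(N_j)_{\chi''}$ lies in even degrees. Hence $H^*(\tilde Z_j)_{\chi^t}$ lies in odd degrees. Together with Step 3 and (2.1), this proves (A2).

Now take $\chi=\chi_a$. Suppose that $j\ne j(a)$. The subgroup $\mu_6$ scaling all $x_i$ with $i\notin I_j$ simultaneously acts trivially on $\tilde Z_j$. The character $\chi_a$ restricts to $\zeta^{\alpha_0}\ne1$ on it. So $H^*(\tilde Z_j)_{\chi_a}=0$.

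Suppose that $j=j(a)$. On $\Lambda_j'\cong\mathbb P^{b_j}$, the $b_j+2$ forms $X_{i_j},\ell_{a,1},\dots,\ell_{a,b_j+1}$ are in general position. Dividing $\tilde Z_j$ by all factors of $\Gamma$ that do not occur in $\chi_a$ therefore gives $F_{b_j}\times E^{d_j}$. By (E) and (F), $H^*(\tilde Z_j)_{\chi_a}$ is a line of type $(k-3-r_a,r_a)$.

By Step 3 and (2.1), the only contribution to $H^i(Y)_{\chi_a}$ with $i<k$ is thus a line of type $(k-2-r_a,r_a+1)$ in degree $k-1$. This proves (A3). ∎

### 4.5. Proof of Theorem 1.1

Parts (1) and (2) follow from Propositions 1.2 and 1.3, since $\lfloor m/3\rfloor\le2$ for $m\le8$. Part (3) for $m\le170$ follows from Proposition 4.3.

Let $m\ge171$ and $k=2m$. Put $y_0=m-1$ and $y_j=\lfloor(y_{j-1}+2)/5\rfloor$, stopping at the first $J$ with $y_J=0$. Then $J\ge2$. From $y_j-\frac12\le(y_{j-1}-\frac12)/5$ we obtain
$$\sum_{j=1}^Jy_j<\frac m4+\frac J2,\qquad5^{J-1}<2m.$$
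We have $m\ge36J$. This is clear for $J\le4$, and follows from the second inequality for $J\ge5$.

Put $b_j=6y_j+1$. Then
$$\sum(b_j+3)<\tfrac32m+7J\le k,\qquad1+\sum(3b_j+5)<\tfrac92m+17J+1\le5m.$$

For $b=b_j$, condition (3.1) allows exactly the integers $y_j\le r\le5y_j$. Propositions 4.4 and 3.3 allow $q=r+1$ or $q=r+2$, and hence every $q$ with $y_j<q\le5y_j+2$. Since $5y_j+2\ge y_{j-1}$, these intervals cover $1\le q\le m-1$.

We obtain a pair $(T,G)$ with $\dim T=k+2$ such that:

- $H^k(T)^G$ has the prescribed numbers of type $(k-q,q)$ for $1\le q<m$, no classes of type $(k,0)$, and at most $30m$ Tate classes;
- $H^{k-2}(T)^G$ is Tate of dimension at most $30m$.

Finally let $T'=T_{k,\,h^{k,0}}\times\mathbb P^1$, with the group $G'$ of Lemma 2.1. In degrees at most $k$, the algebra $P(T')^{G'}$ consists of the constants, one class of type $(1,1)$, and a space $V$ with $h^{k,0}$ classes of each of the types $(k,0)$ and $(0,k)$.

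Apply Proposition 2.2 to $T$ and $T'$, with the group $G\times G'$ and $n=k+1$. The resulting $H^k(X)$ has the Hodge numbers of
$$H^k(T)^G\oplus H^{k-2}(T)^G(-1)\oplus V.$$
Its numbers with $p\ne q$ are the prescribed ones, and $h^{m,m}(X)\le60m$. Blowing up points completes the proof. ∎

## 5. Applications

In this section we record what the main results give for the construction problem.

**Corollary 5.1.** *Let $1\le k\le5$. A nonzero sequence of weight $k$ is realized by a smooth complex projective variety if and only if $k$ is odd or $h^{k/2,k/2}\ge1$.*

*Proof.* Necessity follows from the powers of an ample class. Sufficiency is Proposition 1.2 for $k=4$, and [8, Theorems 1 and 15] for the other weights. ∎

Let $c(m)$ be the least positive integer such that every sequence of weight $2m$ with $h^{m,m}\ge c(m)$ is realized by some smooth projective variety.

**Corollary 5.2.** *We have $c(2)=1$. For every $m\ge2$ we have $c(m)<s(m)$ and $c(m)\le60m$.*

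*Proof.* We have $s(2)=5$, and $s(m)\ge10$ for $m\ge3$. For $m\ge9$,
$$m(m/3+4)<(3m^2+2m+1)/4\le s(m).$$
Now apply Theorem 1.1. ∎

It remains open whether $c(m)=1$ for $m\ge3$, and whether $c(m)$ is bounded. By Proposition 1.3, any sequences witnessing unboundedness must involve types $(2m-q,q)$ with $2\le q<\lfloor m/3\rfloor$.
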